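# Cores of divisors and Brill–Noether existence for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a min–max formula for the Baker–Norine rank of a special divisor $D$ on an arbitrary finite or metric graph. Every effective divisor has a *core*, a subgraph found by a peeling procedure, and $r(D)+1$ is the least number of edges needed to meet the cores of all members of $|D|$. We then prove Baker's Brill–Noether existence conjecture, in every rank and degree and without further refinement, for a class of graphs of unbounded treewidth. The conjecture for arbitrary graphs is not proved here.

**Contents.** 1. Introduction. 2. Divisor theory on graphs. 3. The rank of a special divisor. 4. On the non-emptiness of Brill–Noether loci.

## 1. Introduction

This paper is about how to recognize that a divisor on a graph has large rank. The motivation is Baker's conjecture [Bak, Conj. 3.9(1)]: if
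$$\rho^r_d(g)=g-(r+1)(g-d+r)\ge 0,$$
then every finite graph of genus $g$ has a divisor of degree $d$ and rank at least $r$.

For metric graphs this follows by specialization from algebraic curves [Bak]. Caporaso [Cap] refined the Specialization Lemma in order to treat finite graphs, and asked for a combinatorial proof. The proof of [Cap, Thm. 6.3] has a gap, as explained in [BJ] and [CM]: after base change, the limit divisor may be supported on the new vertices of a refinement. Refinement really can lower the gonality [DSW]. The conjecture is known in low genus [AR] and for some families, such as cactus graphs and complete graphs; see [Man] for references and for asymptotic results in degree $g-1$.

One obstacle to a combinatorial approach is that $r+1$ independent sections on a curve prove that the rank is at least $r$, whereas on a graph even a linear system of large dimension may have rank zero. Our main result, Theorem 3.4, identifies what must be checked instead. To an effective divisor $P$ we attach its core, the largest subgraph $M$ on which $P$ is bounded by the canonical divisor of $M$. If $D$ is special, then $r(D)+1$ is the smallest size of a set of edges containing an edge of the core of each $P\in|D|$. The rank is therefore determined by a family of subgraphs. In particular, $r+1$ members with edge-disjoint cores prove that the rank is at least $r$.

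The closest earlier work is Luo's theory of special open sets [Luo1], which describes the points missed by a linear system. It was recently extended to symmetric powers in [Luo2]. Those papers study the divisors $E$ with $|D-E|=\emptyset$, while our formula is in terms of the members of $|D|$. The two ingredients of our proof are known. One is the ordering of the vertices given by a reduced divisor [BN], [MZ]. The other is the study of an effective canonical divisor on the set where its defining function is extremal, as in the work of Jensen and Payne [JP].

In Theorem 4.3 we prove Baker's conjecture for graphs consisting of a path and long chords that do not overlap too much. The construction adapts the rectangular tableaux used for chains of loops in [CDPR] to cycles that share edges. The hypotheses on the lengths are inequalities, so no divisibility is required. This falls well short of the full conjecture.

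Section 2 fixes notation and contains nothing new. Section 3 proves the min–max formula, and Section 4 gives the application.

## 2. Divisor theory on graphs

**2.1.** *Graphs and models.* Graphs are finite, connected and loopless; multiple edges are allowed. A metric graph $\Gamma$ is obtained by giving positive lengths to the edges of a graph, which is then called a *model* of $\Gamma$. Any finite subset of $\Gamma$ lies in the vertex set of some model.

Let $M\subset\Gamma$ be a finite union of points and closed segments. For $x\in M$, let $\operatorname{val}_M(x)$ be the number of tangent directions at $x$ lying in $M$, and set
$$\operatorname{out}_M(x)=\operatorname{val}_\Gamma(x)-\operatorname{val}_M(x).$$

**2.2.** *Divisors and rank.* A rational function on $\Gamma$ is a continuous piecewise linear function with integer slopes. The coefficient of $\operatorname{div}(f)$ at $x$ is the sum of the outgoing slopes of $f$ at $x$. We write $|D|$ for the set of effective divisors on $\Gamma$ of the form $D+\operatorname{div}(f)$.

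The rank $r(D)$ is the largest $k$ such that $|D-E|\ne\emptyset$ for every effective $E$ of degree $k$. It is $-1$ if $|D|=\emptyset$. The canonical divisor is $K=\sum_x(\operatorname{val}_\Gamma(x)-2)\,x$, and $D$ is *special* if $|K-D|\neq\emptyset$.

**Fact 2.3** (Riemann–Roch; [BN], [GK], [MZ]). *On a graph or metric graph of genus $g$,*
$$r(D)-r(K-D)=\deg D-g+1 .$$

In particular, an effective divisor of degree at most $g-1$ is special.

**Fact 2.4** ([HKN], [Luo1]). *Let $\Gamma$ be obtained by giving length one to all edges of a graph $G$. A divisor supported on $V(G)$ has the same rank on $G$ as on $\Gamma$.*

**2.5.** *Reduced divisors.* Let $q\in\Gamma$. A divisor $T$ is $q$-*reduced* if it is effective away from $q$, and every non-empty closed connected set $A\subset\Gamma\smallsetminus\{q\}$ has a point $x$ with $T(x)<\operatorname{out}_A(x)$. Every class contains a unique $q$-reduced divisor, which is effective if the class contains an effective divisor [Luo1], [MZ].

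Suppose that $T$ is $q$-reduced and that the vertex set of a model contains $q$ and the support of $T$. Then the vertices can be ordered, starting with $q$, so that
$$\operatorname{in}(v)\ge T(v)+1\qquad\text{for all }v\ne q, \tag{2.1}$$
where $\operatorname{in}(v)$ is the number of edges joining $v$ to earlier vertices. Indeed, to find the next vertex, apply the definition to a component of the subgraph induced on the vertices not yet listed.

## 3. The rank of a special divisor

**Definition 3.1.** Let $P$ be an effective divisor on $\Gamma$. A finite union $M$ of points and closed segments is $P$-*admissible* if
$$P(x)\le \operatorname{val}_M(x)-2\qquad\text{for all }x\in M. \tag{3.1}$$
The *core* of $P$, written $M(P)$, is the largest $P$-admissible set.

An admissible set has no points of valence $0$ or $1$, so it is a union of closed edges of any given model. Hence there are finitely many admissible sets. Their union is admissible, so the core exists, although it may be empty. If $P$ has a point in the interior of an edge, that edge is not in $M(P)$.

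**Remark 3.2.** To compute the core, first delete the edges with a point of $P$ in their interior. Then, as long as some vertex $v$ has current valence at most $P(v)+1$, delete it together with its edges. This uses neither the edge lengths nor linear equivalence.

We first prove a statement that also keeps track of slopes.

**Proposition 3.3.** *Let $D$ be a special divisor on $\Gamma$, and let $G$ be a model. There are a refinement $G'$ of $G$, a set $Y$ of $r(D)+1$ oriented edges of $G'$, and integers $(s_y)_{y\in Y}$, with the following property. If $P=D+\operatorname{div}(f)$ is effective, then for some $y\in Y$ the edge $y$ lies in $M(P)$ and $f$ has constant slope $s_y$ on $y$.*

*Proof.* Put $d=\deg D$ and $b=r(K-D)+1$. Then $b\geq1$, and $b=g-d+r(D)$ by Riemann–Roch.

Choose an effective divisor $F$ of degree $b-1$ and a point $q$ such that $|K-D-F-q|=\emptyset$. Let $T$ be the $q$-reduced divisor equivalent to $K-D-F$. It is effective, because $\deg F=r(K-D)$. Moreover $T(q)=0$, by the choice of $F$ and $q$. Write
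$$T+F=K-D+\operatorname{div}(\tau).$$

Let $G'$ be a refinement of $G$ whose vertex set contains $q$ and the supports of $D$, $T$ and $F$. Then $\operatorname{div}(\tau)$ is supported on $V(G')$, so $\tau$ is linear on each edge of $G'$. Order the vertices as in (2.1), and orient every edge towards its later endpoint.

For each $v\ne q$, choose $\operatorname{in}(v)-T(v)-1$ of the edges entering $v$. Let $Y$ be the set of all chosen edges, and let $s_y$ be the slope of $-\tau$ on $y$. Since $T(q)=0$,
$$|Y|=|E(G')|-(|V(G')|-1)-\deg T=g-(2g-1-d-b)=r(D)+1 .$$

Now let $P=D+\operatorname{div}(f)$ be effective, and put $\phi=f+\tau$. Then
$$P+T+F=K+\operatorname{div}(\phi).$$
Let $M$ be the set where $\phi$ attains its maximum. At $x\in M$, the outgoing slope of $\phi$ is $0$ in the directions lying in $M$, and at most $-1$ in the others. Therefore
$$P(x)+T(x)+F(x)\le \operatorname{val}_\Gamma(x)-2-\operatorname{out}_M(x)=\operatorname{val}_M(x)-2. \tag{3.2}$$
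Thus $M$ is $P$-admissible. It is a non-empty union of edges of $G'$, and it is contained in $M(P)$.

Let $v$ be the last vertex of $M$ in our order. Since $M$ contains an edge, $v\ne q$. All edges of $M$ at $v$ enter $v$, and by (3.2) there are at least $T(v)+2$ of them. But exactly $T(v)+1$ of the edges entering $v$ are not in $Y$. Hence $M$ contains an edge $y\in Y$. As $\phi$ is constant on $y$, the slope of $f$ there is $s_y$. $\square$

Fix a model $G$. A set $Y\subset E(G)$ is a *transversal* of $|D|$ if, for every $P\in|D|$, the core $M(P)$ contains an edge of $Y$.

**Theorem 3.4** (Min–max formula). *Let $D$ be a special divisor on a metric graph $\Gamma$, and let $G$ be any model of $\Gamma$. Then*
$$r(D)+1=\min\{\,|Y| : Y\subset E(G)\text{ is a transversal of }|D|\,\}.$$

*Proof.* Replace each edge given by Proposition 3.3 by the edge of $G$ containing it. Cores are unions of edges of $G$, so this yields a transversal of size at most $r(D)+1$.

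Conversely, let $Y\subset E(G)$ have at most $r(D)$ elements. Choose a point $x_e$ in the interior of each $e\in Y$. Some $P\in|D|$ satisfies $P\ge\sum_{e\in Y}x_e$, and its core contains no edge of $Y$. So $Y$ is not a transversal. $\square$

The divisor $D$ need not be supported on the vertices of $G$.

**Corollary 3.5.** *Let $D$ be special and let $k\ge0$. The following are equivalent.*

1. *$r(D)\ge k$.*
2. *For every set of at most $k$ edges of $G$, some member of $|D|$ has a point in the interior of each of them.*
3. *For every set of at most $k$ edges of $G$, some member of $|D|$ has a core containing none of them.*

*Proof.* The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the definitions, and $(3)\Rightarrow(1)$ follows from Theorem 3.4. $\square$

So for a special divisor one never has to test repeated points, or to prescribe where a point lies within its edge.

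The next consequence allows a lower bound on the rank to be proved from a short list of functions.

**Corollary 3.6.** *Let $D$ be special, and let $P_i=D+\operatorname{div}(f_i)$ be effective for $i=1,\dots,N$. Let $m\ge1$. Suppose that for every oriented segment $y\subset\Gamma$ of positive length and every integer $s$, there are at most $m$ indices $i$ such that $y\subset M(P_i)$ and $f_i$ has constant slope $s$ on $y$. Then*
$$r(D)+1\ge N/m .$$
*In particular, if the cores $M(P_i)$ are pairwise edge-disjoint, then $r(D)\ge N-1$.*

*Proof.* Proposition 3.3 assigns to each index one of $r(D)+1$ pairs $(y,s_y)$. Each pair is assigned at most $m$ times. $\square$

**Example 3.7.** By Fact 2.4, Theorem 3.4 computes ranks on finite graphs. However, one must use all members of the linear system on the metric graph.

On the complete graph $K_4$, the members of $|K|$ supported on vertices are $K$ and the four divisors $4v$. Their cores are the whole graph and the four triangles, so two disjoint edges $e,e'$ suffice for all five. If $x,x'$ are the midpoints of $e,e'$, then $2x+2x'$ also belongs to $|K|$, and its core is the $4$-cycle avoiding $e$ and $e'$. A transversal needs three edges, in agreement with $r(K)=2$.

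**Remark 3.8.** The assumption that $D$ is special cannot be dropped. A point $p$ on a circle has $|p|=\{p\}$ and empty core, so there is no transversal.

## 4. On the non-emptiness of Brill–Noether loci

For a finite graph $G$, let $W^r_d(G)$ be the set of classes of degree $d$ and rank at least $r$. Divisors on $G$ are supported on its vertices.

**4.1.** *Paths with long chords.* Let $H$ be a graph of genus $g\ge1$ with a Hamiltonian path $\Pi$, and let $G$ be a refinement of $H$. Give length one to the edges of $G$, and identify $\Pi$ with an interval $[0,L]$.

The $g$ edges of $H$ outside $\Pi$ are the *chords*. A chord $e$ has a length $\ell_e$, endpoints $u_e<w_e$ on $\Pi$, and *span* $[u_e,w_e]$. Two chords *overlap* if their spans share a segment of positive length. We call $G$ a *path with long chords* if
$$\ell_e\ge (g+2)(w_e-u_e)\qquad\text{for every chord }e. \tag{4.1}$$
The lengths of the edges of $\Pi$ are arbitrary.

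**Proposition 4.2.** *Let $G$ be a path with long chords, and let $0\le r<b$. Suppose that there are $b$ disjoint sets of chords, each consisting of $r+1$ pairwise non-overlapping chords. Then $W^r_{g-b+r}(G)\ne\emptyset$.*

*Proof.* Number the chords of the $j$-th set from left to right as $e_{0,j},\dots,e_{r,j}$, with spans $[u_{i,j},w_{i,j}]$. Thus $w_{i-1,j}\le u_{i,j}$. We say that $e_{i,j}$ lies in *row* $i$. The remaining chords are *unused*.

For $k=1,\dots,r$, let $h_k$ be the function on $\Pi$ with $h_k(0)=0$ and slope
$$h_k'(x)=1+\#\{j : w_{k-1,j}<x<u_{k,j}\}.$$
Put $f_0=0$ and $f_k=h_1+\dots+h_k$. For fixed $j$, the intervals $(w_{k-1,j},u_{k,j})$ are disjoint. So, away from the vertices,
$$0=f_0'<f_1'<\dots<f_r'\le r+b\le(r+1)b\le g. \tag{4.2}$$

For a chord $e$, set $\delta_k(e)=f_k(w_e)-f_k(u_e)$. These are integers, and
$$0=\delta_0(e)<\delta_1(e)<\dots<\delta_r(e)\le g(w_e-u_e).$$
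Whenever $e$ is not in row $k$, define a point $p_{e,k}$ of $e$ as follows, with distances measured along $e$.

- If $e$ is in row $i<k$, it is at distance $\delta_k(e)-\delta_i(e)$ from $w_e$.
- If $e$ is in row $i>k$, it is at distance $\delta_i(e)-\delta_k(e)$ from $u_e$.
- If $e$ is unused, it is at distance $\delta_k(e)+1$ from $w_e$.

By (4.1), each $p_{e,k}$ is a vertex of $G$ in the interior of $e$. Write $[x]$ for the divisor of a point $x$, and put
$$P_k=k\,[0]+(r-k)\,[L]+\sum_{e\text{ not in row }k}[p_{e,k}],\qquad k=0,\dots,r.$$
These are effective divisors on $G$ of degree $g-b+r$.

**Claim.** *Each $h_k$ extends to a rational function with divisor $P_k-P_{k-1}$.*

On a chord $e$, put $\alpha_e=p_{e,k}$, unless $e$ is in row $k$, in which case put $\alpha_e=u_e$. Put $\beta_e=p_{e,k-1}$, unless $e$ is in row $k-1$, in which case put $\beta_e=w_e$. In all cases, going along $e$ from $u_e$ to $w_e$, the point $\beta_e$ comes after $\alpha_e$, at distance
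$$\delta_k(e)-\delta_{k-1}(e)=h_k(w_e)-h_k(u_e).$$
So $h_k$ extends continuously over $e$, with slope $1$ from $\alpha_e$ to $\beta_e$ and slope $0$ elsewhere. The divisor of the extension is
$$[0]-[L]+\sum_{j=1}^b\bigl([w_{k-1,j}]-[u_{k,j}]\bigr)+\sum_e\bigl([\alpha_e]-[\beta_e]\bigr).$$
The first sum cancels against the terms $[\alpha_e]$ from row $k$ and $-[\beta_e]$ from row $k-1$. What remains is $P_k-P_{k-1}$, which proves the claim.

Hence $P_k=P_0+\operatorname{div}(f_k)$ for every $k$. Since $r<b$, the divisor $P_0$ has degree at most $g-1$, so it is special.

The core of $P_k$ contains no chord outside row $k$. Thus each chord lies in at most one of these cores. On $\Pi$, the functions $f_k$ have distinct slopes by (4.2). Corollary 3.6, with $N=r+1$ and $m=1$, gives $r(P_0)\ge r$. By Fact 2.4, the same holds on $G$. $\square$

We also use the Hajnal–Szemerédi theorem [HS]: a simple graph with $ab$ vertices and maximum valence less than $b$, connected or not, can be partitioned into $b$ independent sets of size $a$.

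**Theorem 4.3** (Existence Theorem for paths with long chords). *Let $G$ be a path with long chords, of genus $g$, and let $r,d\ge0$.*

1. *Suppose that each chord overlaps fewer than $\lfloor\sqrt g\rfloor$ others. Then $W^r_d(G)\neq\emptyset$ whenever $\rho^r_d(g)\ge0$.*
2. *Suppose that each edge of $\Pi$ lies in at most $c$ spans. Then $W^r_d(G)\ne\emptyset$ whenever $d\le g-1$ and $\rho^r_d(g)\ge rc$.*

*Proof.* Put $a=r+1$ and $b=g-d+r$.

(1) If $b\le0$, Riemann–Roch gives the result. Otherwise, passing to the residual divisor interchanges $a$ and $b$, so we may assume $a\le b$. Since $ab\le g$, we have $a\le\sqrt g$. Therefore
$$b':=\lfloor g/a\rfloor\ge\max\{b,\lfloor\sqrt g\rfloor\}.$$
Choose any $ab'$ chords. Their overlap graph has maximum valence less than $b'$, so they split into $b'$ sets of $a$ pairwise non-overlapping chords. Proposition 4.2 gives a divisor of rank at least $r$ and degree $g-b'+r\le d$. Adding vertices brings its degree to $d$.

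(2) Here $r<b$ and $g\ge ab+rc$. Take the $b$ chords with the smallest right endpoints, and let $z$ be the largest of these endpoints. Discard every remaining chord with $u_e<z$. Each discarded chord has $w_e\ge z$, so its span contains the edge of $\Pi$ immediately to the left of $z$. Thus at most $c$ chords are discarded.

Repeat with the chords that are left. Since $g\ge ab+rc$, we obtain $a$ groups of $b$ chords, and chords in different groups do not overlap. Form $b$ disjoint sets, each with one chord from every group, and apply Proposition 4.2. $\square$

**Example 4.4.** Let $H$ be the grid with $n$ rows of $m\ge2$ vertices, and let $\Pi$ run through the rows in alternating directions. There are $m-1$ chords between any two consecutive rows, so $g=(m-1)(n-1)$, and each chord overlaps fewer than $3(m-1)$ others.

If $n-1\ge9(m-1)$, then Baker's conjecture holds for all $r$ and $d$ on every refinement of $H$ satisfying (4.1). These graphs have treewidth $m$, which can be of order $\sqrt g$. Their edge lengths can lie in any prescribed congruence classes.

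Condition (4.1) is what makes the points $p_{e,k}$ explicit, and hence integral. Theorem 3.4 and its corollaries need no condition on lengths. For an arbitrary graph, what remains is to construct an integral class satisfying condition (3) of Corollary 3.5.
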